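\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}

\title[Brenier's theorem for stationary processes]{A counterexample to Brenier's theorem for stationary processes and a generic existence result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quadratic Monge problem between two stationary processes, in which transport maps have to commute with the shift. Kolesnikov and Zaev asked when this problem has a solution. We prove that Brenier's theorem fails in this setting: for every i.i.d.\ source with a density and a finite variance, Gaussian white noise included, there are targets isomorphic to the source for which no optimal map exists. These targets are dense among Bernoulli processes. We then characterize the pairs of processes whose optimal coupling is unique and given by a map, and we deduce that this coupling is an isomorphism for a generic Bernoulli target.
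\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Optimal transport between stationary processes was introduced by Gray, Neuhoff and Shields \cite{GNS} as an extension of Ornstein's $\bar d$ distance, and it now serves to describe infinite systems of particles or spins as gradient flows \cite{EHJM,HL}. The quadratic cost is counted per site and the couplings are invariant under the shift. An optimal coupling always exists. What is missing is a counterpart of Brenier's theorem \cite{Brenier}, by which, in finite dimension, the optimal coupling is given by a map whenever the source has a density. Kolesnikov and Zaev \cite[Section 1]{KZ} asked when two ergodic laws admit an optimal map commuting with the shift, and they pointed to the need for a substitute for the absolute continuity of the source. They obtained such maps from certain Gibbs measures to Gaussian white noise, and explicit examples had been given by R\"uschendorf and Sei \cite{RS}. The target has to be a factor of the source, since otherwise there is no admissible map at all. For a source as regular as white noise, the natural form of Brenier's theorem is that this condition is also sufficient.

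We show that it is not. Let the source be any i.i.d.\ process whose one-site law has a density and a finite variance. Our main result, Theorem \ref{thm:main}, gives a target which is isomorphic to the source and for which the Monge problem has no solution. Such targets are dense among the factors of the source, that is, among Bernoulli processes. In the Gaussian case their relative entropy per site can be arbitrarily small, and the counterexample extends to random fields on $\Z^d$. In the opposite direction, Theorem \ref{thm:crit} gives, for two arbitrary stationary processes, a necessary and sufficient condition for the optimal coupling to be unique and given by a map. Theorem \ref{thm:generic} shows that, for a dense $G_\delta$ set of Bernoulli targets, the optimal coupling with our source is an isomorphism.

The construction rests on the fact that two optimal maps can be far apart in $L^2$ while their graphs are close as stationary processes. Starting from a finite family of optimal maps, we cut $\Z$ into long blocks and use on each block the map whose potential is the largest. Different block lengths produce different optimal maps. They remain far apart, because the winner is very sensitive to a displacement of the block, but the distance between their graphs is divided by two. When this step is iterated, the graphs converge to an optimal coupling which is still Bernoulli and is no longer a graph.

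After some preliminaries, we explain how to make a blockwise map stationary without losing its optimality. We then carry out the step just described and deduce the counterexample. The positive results come last.

\section{Preliminaries}
\subsection{The distance between stationary processes}
Let $S$ be the shift, $(Sx)_i=x_{i+1}$. Intervals of sites are intervals of $\Z$, and $x_I$ is the restriction of $x$ to $I$. We write $\Ps_k$ for the set of laws of stationary $\R^k$-valued processes with square integrable coordinates. A \emph{joining} of $\alpha,\beta\in\Ps_k$ is a shift-invariant coupling. The set $\Pi(\alpha,\beta)$ of joinings is convex and weakly compact. As the marginals are fixed, approximation by bounded continuous functions shows that $\pi\mapsto\int F(x)G(y)\,d\pi$ is continuous on this set for all $F\in L^2(\alpha)$, $G\in L^2(\beta)$. We define
\[
c(\pi)=\int|x_0-y_0|^2d\pi,\qquad W^2(\alpha,\beta)=\min_{\pi\in\Pi(\alpha,\beta)}c(\pi).
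\]
Two stationary processes $(X,Y)$ and $(X,Z)$ can be \emph{glued over} $X$, by taking $Y$ and $Z$ conditionally independent given $X$. The result is stationary. This shows that $W$ is a distance and, by gluing along a rapidly Cauchy sequence, that $(\Ps_k,W)$ is complete. Convergence for $W$ implies weak convergence and convergence of second moments.

Let $\alpha_N$ be the marginal of $\alpha$ on $[1,N]$ and let $w_N=N^{-1/2}W_2$, where $W_2$ is the usual Wasserstein distance on $(\R^k)^N$. The function $w_N^2$ is jointly convex and, by \cite{GNS},
\begin{equation}\label{eq:gns}
W(\alpha,\beta)=\lim_{N\to\infty}w_N(\alpha_N,\beta_N).
\end{equation}

\subsection{Optimal pairs}
Let $(X,Y)$ be a stationary pair of real processes, with law $\pi\in\Ps_2$. We call the pair, or $\pi$, \emph{optimal} if $\pi$ is an optimal joining of its marginals. We also set
\begin{equation}\label{eq:v}
v(\pi)=\E\big|Y_0-\E[Y_0|X]\big|^2=\inf_F\E|Y_0-F(X)|^2,
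\end{equation}
where $F$ ranges over the bounded continuous functions on $\R^\Z$. Thus $v(\pi)=0$ exactly when $Y$ is a function of $X$. This function then commutes with $S$, and we say that $\pi$ is \emph{given by a map}.

\begin{Lemma}\label{lem:cone}
The optimal laws form a closed subset of $\Ps_2$. Moreover:
\begin{enumerate}
\item If $(X,Y,Y')$ is stationary and $(X,Y)$, $(X,Y')$ are optimal, then so is $(X,sY+tY')$ for $s,t\geq0$.
\item If $(X,Y)$ is optimal and $t>0$, then the law of $(X,Y+tX)$ is the only optimal joining of its marginals, and $X$ is a function of $Y+tX$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The cost and the marginals depend continuously on $\pi\in\Ps_2$, which gives the first assertion. By gluing over $Y$, we see that $(X,Y)$ is optimal if and only if
\begin{equation}\label{eq:opt}
\E[(X_0-X_0')Y_0]\geq0
\end{equation}
for every stationary triple $(X,Y,X')$ in which $X'$ has the law of $X$. This condition is linear in $Y$, so (1) follows by gluing over $(X,sY+tY')$.

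In particular $(X,Z)$ is optimal for $Z=Y+tX$. Glue to $(X,Y,Z)$, over $Z$, any optimal joining $(X',Z)$ of the same marginals. By \eqref{eq:opt},
\[
0=\E[(X_0-X'_0)Z_0]\geq t\,\E[(X_0-X_0')X_0]=\frac t2\,\E|X_0-X_0'|^2.
\]
Hence $X'=X$. As $X$ and $X'$ are conditionally independent given $Z$, they are functions of $Z$.
\end{proof}

\subsection{The Monge problem}
From now on, $p$ is an absolutely continuous probability measure on $\R$ with a finite second moment and $\mu=p^{\otimes\Z}$. Except in Section \ref{sec:crit}, $X$ has law $\mu$. The norm of $L^2(\mu)$ is $\|\cdot\|$. For $T\in L^2(\mu)$, we set $T_i=T\circ S^i$ and $\hat T=(T_i)_{i\in\Z}$, and we write $\lambda(T)\in\Ps_2$ for the law of $(X,\hat T(X))$. Clearly $W(\lambda(T),\lambda(T'))\leq\|T-T'\|$. The Monge problem with target $\nu\in\Ps_1$ is
\begin{equation}\label{eq:monge}
\inf\big\{\E|X_0-T(X)|^2:\ \hat T(X)\text{ has law }\nu\big\}.
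\end{equation}

A stationary process is \emph{Bernoulli} if it is isomorphic, as a measure preserving system, to an i.i.d.\ process, possibly constant or of infinite entropy. We need four theorems of Ornstein \cite{O1,O2,O3}.
\begin{itemize}
\item A factor of a Bernoulli process is Bernoulli.
\item On a fixed finite alphabet, a limit of Bernoulli processes for the distance $\bar d(\alpha,\beta)=\min_{\pi\in\Pi(\alpha,\beta)}\pi(x_0\neq y_0)$ is Bernoulli.
\item A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\item Two Bernoulli processes of infinite entropy are isomorphic.
\end{itemize}
Let $\Be_k\subset\Ps_k$ be the set of Bernoulli laws. Since $p$ has no atoms, $\mu$ has infinite entropy and every i.i.d.\ process is a factor of $\mu$. So $\Be_1$ is exactly the set of targets for which \eqref{eq:monge} has a competitor.

\begin{Lemma}\label{lem:closed}
The set $\Be_k$ is closed in $(\Ps_k,W)$.
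\end{Lemma}
\begin{proof}
Let $\alpha^n\in\Be_k$ converge to $\alpha$. Take an increasing sequence of finite partitions of $\R^k$ which generates the Borel sets, and whose boundaries are negligible for the one-site marginal of $\alpha$. For each partition, the coding of $\alpha^n$ converges to the coding of $\alpha$ for $\bar d$. The codings of $\alpha$ are therefore Bernoulli, and they form an increasing sequence of factors which generates $\alpha$.
\end{proof}

We next check that there is no gap between the problems of Monge and Kantorovich. The approximation of joinings by graphs is a classical device in Ornstein theory, see \cite{BR}.

\begin{Prop}\label{prop:gap}
For $\nu\in\Be_1$, the infimum \eqref{eq:monge} equals $W^2(\mu,\nu)$.
\end{Prop}
\begin{proof}
Let $\nu$ be the law of $\hat F(X)$. Gluing an optimal joining with $\lambda(F)$ over the target gives a stationary pair $(\bar X,\bar\xi)$, with both marginals $\mu$, such that $\E|\bar X_0-F(\bar\xi)|^2=W^2(\mu,\nu)$.

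Fix $h>0$ and set $[x]=h\lfloor x/h\rfloor$. As $p$ has no atoms, we can extract from $X_i$, by a fixed rule, uniform variables $U_i,V_i$ such that $[X_i],U_i,V_i$ are independent. Rokhlin's lemma provides a family of disjoint intervals of length $L$, which is an equivariant function of $V$ and covers $0$ with probability at least $1-1/L$. On each of these intervals $B$, use $U_B$ to sample $\xi_B$ from the conditional law of $\bar\xi_B$ given $[\bar X_B]=[X_B]$. At any other site, use $U_i$ to sample $\xi_i$ from $p$.

Given $V$, the sequence $\xi$ has law $\mu$. Hence $\hat F(\xi)$ is an equivariant function of $X$ with law $\nu$. As $L\to\infty$, the pair $([X],\xi)$ converges in law to $([\bar X],\bar\xi)$ with fixed marginals. The infimum is thus at most $(W(\mu,\nu)+2h)^2$. The reverse inequality is obvious.
\end{proof}

If $f$ is a convex Lipschitz function of finitely many coordinates, then
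\[
Df=\sum_{j\in\Z}\partial_0(f\circ S^j)
\]
is defined $\mu$-almost everywhere, is bounded, and depends on finitely many coordinates. Note that $(Df)_i=\sum_j\partial_i(f\circ S^j)$. Let $\Cc$ be the set of these functions and let $\Kc$ be its closure in $L^2(\mu)$. R\"uschendorf and Sei \cite{RS} proved that $\lambda(Df)$ is optimal. Indeed, \eqref{eq:opt} holds because, by stationarity and convexity,
\[
\E[(X_0-X_0')Df(X)]=\E\sum_j(X_j-X'_j)\,\partial_jf(X)\geq\E[f(X)-f(X')]=0.
\]
By Lemma \ref{lem:cone}, $\lambda(T)$ is optimal for all $T\in\Kc$.

\subsection{Two coupling estimates}
Let $P$ be a product of at most $k$ probability measures on Polish spaces. Marton's inequality \cite{Marton} states that any probability measure $Q$ can be coupled with $P$ so that the expected number of differing coordinates is at most $(kH(Q|P)/2)^{1/2}$, where $H$ is the relative entropy. If $Q$ is the law of a vector of law $P$ conditioned on an event $E$, then $H(Q|P)\leq-\log\Pro(E)$. If we condition on the value of a discrete variable $\zeta$ of Shannon entropy $\Ent(\zeta)$, Jensen's inequality thus bounds the average number of differing coordinates by
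\begin{equation}\label{eq:marton}
\sqrt{k\Ent(\zeta)/2}.
\end{equation}

We pass from such a bound to a quadratic one as follows. Let $(X_i,Y_i)_{i\leq N}$ and $(X'_i,Y_i')_{i\leq N}$ differ on an expected fraction at most $\theta$ of the sites. Assume that each $X_i,X'_i$ has law $p$ and that $|Y_i|,|Y_i'|\leq A$. Looking at a uniformly chosen site, we get
\begin{equation}\label{eq:ui}
\frac1N\sum_{i=1}^N\E\big[|X_i-X_i'|^2+|Y_i-Y_i'|^2\big]\leq4\sup_{\Pro(E)\leq\theta}\E[X_0^2\mathbf 1_E]+4A^2\theta.
\end{equation}
The right hand side does not depend on $N$ and tends to $0$ with $\theta$.

\section{From block potentials to stationary maps}
\subsection{The construction}
If $\psi$ is convex on $\R^L$, applying $\nabla\psi$ on consecutive blocks gives a map which commutes with $S^L$ only. To make it commute with $S$, the position of the blocks has to be read from $X$. We select it by a maximization, since this operation preserves convexity.

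An \emph{$L$-tiling} of an interval $I\subset\Z$ is a family of disjoint intervals of length $L$ contained in $I$, called \emph{blocks}. The sites of $I$ which belong to no block are \emph{idle}. For $i\in B$, we write $\partial_i\psi(x_B)$ for the derivative of $\psi(x_B)$ with respect to $x_i$.

\begin{Prop}\label{prop:stat}
Let $\psi:\R^L\to\R$ be convex and Lipschitz. There are uniformly bounded functions $U^n\in\Kc$ and $L$-tilings $\omega^n$ of $\Z$, which are equivariant functions of $X$, such that almost surely
\[
U^n_i(X)=\partial_i\psi(X_B)\quad\text{for all }i\in B\in\omega^n,
\]
and such that $\eta_n:=\Pro(0\text{ is idle for }\omega^n)$ tends to $0$ as $n\to\infty$.
\end{Prop}
\begin{proof}
We may assume that $\psi(0)=0$. Let $K$ bound the partial derivatives of $\psi$, so that $|\psi(x)|\leq K\sum|x_i|$. Choose $u>\E X_0$ with $\Pro(X_0>u)>0$. For $A\geq K$ large enough, the function $g(x)=A(x-u)$ satisfies
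\begin{equation}\label{eq:g}
\E\big[g(X_0)+K|X_0|\big]<0,\qquad\Pro\big(g(X_0)-K|X_0|\geq1\big)>0.
\end{equation}
A \emph{wall} of a tiling of $I$ is a pair $\{i,i+1\}\subset I$ with exactly one idle site. For $I$ finite, we define
\[
\En_I(\omega,x)=\sum_{B\in\omega}\psi(x_B)+\sum_{i\text{ idle}}g(x_i)-n\,\#\{\text{walls of }\omega\},\qquad\Psi_I(x)=\max_\omega\En_I(\omega,x).
\]
The function $\Psi_I$ is convex and its partial derivatives are bounded by $A$.

\emph{Step 1: the tiling.} Set $\rho=2n+2L$, and call $i$ a \emph{cut} if $g(X_j)-K|X_j|\geq1$ for all $j\in[i-\rho,i+\rho]$. We claim that, if $I$ contains this window, a cut $i$ is idle for every maximizer of $\En_I(\cdot,X)$. Otherwise, let $R$ be the maximal interval of covered sites containing $i$, and let $J$ be the union of the blocks contained in $R\cap[i-\rho,i+\rho]$. It is an interval containing $i$. Removing these blocks increases the sum of the first two terms of $\En_I$ by at least $|J|$. If $J=R$, no wall is created. If $J\neq R$, at most two walls are created, and $|J|\geq\rho-L>2n$ because a block adjacent to $J$ leaves the window. In both cases $\En_I$ increases, which proves the claim.

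By \eqref{eq:g} and the ergodic theorem, cuts almost surely have a positive density in both directions. For consecutive cuts $i<i'$, maximize $\En_{[i,i']}(\cdot,X)$ over the tilings of $[i,i']$ for which $i$ and $i'$ are idle, and keep the first maximizer in lexicographic order. The union of these tilings is $\omega^n$.

When $i$ and $i'$ are idle, $\En_I-\En_{[i,i']}$ does not depend on the blocks between them. Together with the claim, this gives the following property.
\begin{itemize}
\item[$(*)$] If $i<i'$ are any two cuts and $I\supset[i-\rho,i'+\rho]$, some maximizer of $\En_I(\cdot,X)$ coincides with $\omega^n$ on $[i,i']$.
\end{itemize}
In particular, no modification of $\omega^n$ on a finite set increases the energy.

\emph{Step 2: the map.} Set $U^n(X)=\partial_0\psi(X_B)$ if $0\in B\in\omega^n$, and $U^n(X)=A$ if $0$ is idle. Almost surely, all the functions $\Psi_I$ and $\En_I(\omega,\cdot)$ are differentiable at $X$. If $\omega$ is a maximizer, then $\En_I(\omega,\cdot)$ touches $\Psi_I$ from below at $X$, so their gradients agree there. By $(*)$, we have $\partial_0\Psi_I(X)=U^n(X)$ as soon as $I$ contains some finite interval depending on $X$. Therefore
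\[
D\Big(\frac1N\Psi_{[1,N]}\Big)=\frac1N\sum_{I\ni0,\ |I|=N}\partial_0\Psi_I\longrightarrow U^n
\]
almost surely as $N\to\infty$. All these functions are bounded by $A$, so $U^n\in\Kc$.

\emph{Step 3: the idle sites.} Comparison with the empty tiling shows that a maximizer of $\En_I(\cdot,X)$ has at most $n^{-1}\sum_{i\in I}(K|X_i|+|g(X_i)|)$ walls. By $(*)$ and the ergodic theorem, $\{0,1\}$ is a wall of $\omega^n$ with probability at most $C/n$, where $C$ does not depend on $n$.

The variables $\xi_j=g(X_j)+K|X_j|$ are i.i.d.\ with a negative mean. Let $J$ be an idle interval whose length is a multiple of $L$. Covering $J$ with blocks increases the sum of the first two terms of the energy by at least $-\sum_J\xi_j$, and creates at most two walls. By the law of large numbers, $\omega^n$ has no infinite idle interval. Now take a maximal idle interval, and let $J$ be its longest initial segment whose length is a multiple of $L$. Covering $J$ does not increase the number of walls, hence $\sum_J\xi_j\geq0$. If the idle interval contains $[-\ell,\ell]$ with $\ell\geq L$, then $J\supset[-\ell,0]$. Consequently
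\[
\eta_n\leq\frac{2\ell C}n+\Pro\Big(\sum_{j\in J}\xi_j\geq0\text{ for some finite interval }J\supset[-\ell,0]\Big).
\]
The last term does not depend on $n$, and it tends to $0$ as $\ell\to\infty$ by the strong law of large numbers. We conclude by letting $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Asymptotic description of the maps}
The tiling $\omega^n$ depends on $X$, but it carries too little information to bias the contents of its blocks. For a deterministic $L$-tiling $\omega$ of $[1,N]$, let $Q_\omega$ be the law of $(X_i,Y_i)_{1\leq i\leq N}$, where $Y_B=\nabla\psi(X_B)$ for $B\in\omega$ and $Y_i=0$ at idle sites. Let $\omega^{n,N}$ be the family of blocks of $\omega^n$ contained in $[1,N]$. Its expected number of idle sites is at most $\eta_nN+2L$.

\begin{Lemma}\label{lem:model}
In the setting of Proposition \ref{prop:stat},
\[
\lim_{n\to\infty}\limsup_{N\to\infty}w_N\big(\lambda(U^n)_N,\ \E[Q_{\omega^{n,N}}]\big)=0.
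\]
\end{Lemma}
\begin{proof}
A tiling of $[1,N]$ is determined by its idle sites. Hence $\Ent(\omega^{n,N})\leq Ne_n+2L\log2$, where $e_n=-\eta_n\log\eta_n-(1-\eta_n)\log(1-\eta_n)\to0$. Condition on $\omega^{n,N}=\omega$, and apply Marton's inequality to $X_{[1,N]}$, taking as coordinates the blocks and the idle sites of $\omega$. This couples the conditional law of $(X_i,U_i^n(X))_{i\leq N}$ with $Q_\omega$, and the two configurations agree on every block on which their first components agree. By \eqref{eq:marton}, the expected fraction of sites at which they differ is at most $L\sqrt{e_n/2}+\eta_n+o(1)$ as $N\to\infty$. The result follows from \eqref{eq:ui}.
\end{proof}

We can also compute the distance between the maps built from two potentials.

\begin{Lemma}\label{lem:L2}
Let $U^n$ and $U'^n$ be given by Proposition \ref{prop:stat} for $\psi$ on $\R^L$ and $\psi'$ on $\R^{L'}$, with $L$ and $L'$ coprime. Then
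\[
\lim_{n\to\infty}\|U^n-U'^n\|^2=\frac1{LL'}\sum_{B,B'}\E\big|\partial_0\psi(X_B)-\partial_0\psi'(X_{B'})\big|^2,
\]
where $B$ and $B'$ range over the intervals of lengths $L$ and $L'$ which contain $0$.
\end{Lemma}
\begin{proof}
By stationarity, $\|U^n-U'^n\|^2$ is the expectation of $M^{-1}\sum_{i=1}^M|U^n_i-U'^n_i|^2$. For fixed $M$, with probability tending to $1$ as $n\to\infty$, no site of $[1,M]$ is idle for either tiling. The blocks meeting $[1,M]$ then belong to one of the $LL'$ pairs of periodic tilings of $\Z$ without idle sites.

Fix such a pair, and let $B(i),B'(i)$ be the blocks containing $i$. By the Chinese remainder theorem, $(B(i)-i,B'(i)-i)$ takes each of its $LL'$ possible values once in each period. By the ergodic theorem for $S^{LL'}$, the corresponding average over $[1,M]$ converges almost surely to the right hand side of the statement as $M\to\infty$. There are finitely many pairs and all the functions are bounded, so we can let $n\to\infty$ and then $M\to\infty$.
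\end{proof}

\section{Distant optimal maps with close graphs}
The next result is the main step of the construction. It halves the distance between the graphs of a family of optimal maps, and it almost preserves the distance between the maps themselves.

\begin{Prop}\label{prop:half}
Let $\log q>4$ and $\eps,s>0$. Assume that $T^1,\dots,T^q\in\Kc$ satisfy
\[
W(\lambda(T^a),\lambda(T^b))<\eps,\qquad\|T^a-T^b\|^2>s\qquad(a\neq b).
\]
Then, for every integer $q'$, there are $\tilde T^1,\dots,\tilde T^{q'}\in\Kc$ such that $W(\lambda(\tilde T^a),\lambda(T^1))<\eps$ for all $a$ and
\[
W(\lambda(\tilde T^a),\lambda(\tilde T^b))<\frac\eps2,\qquad\|\tilde T^a-\tilde T^b\|^2>\Big(1-\frac4{\log q}\Big)s\qquad(a\neq b).
\]
\end{Prop}
\begin{proof}
As the inequalities are strict, we may assume that $T^a=Df^a\in\Cc$. The vectors $(f^a(S^jX)-\E f^a(X))_{a\leq q}$, $j\in\Z$, form a stationary, finitely dependent and square integrable sequence. By the central limit theorem for such sequences \cite{Diananda}, the sum of $m$ consecutive terms, divided by $\sqrt m$, converges in law to a centered Gaussian vector $G\in\R^q$.

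Replacing each $f^a$ by $f^a+\kappa ax_0$ adds the constant $\kappa a$ to $T^a$. It turns $\Var(G_a-G_b)$ into a polynomial in $\kappa$ with leading term $\kappa^2(a-b)^2\Var(X_0)$. Taking a suitable small $\kappa$, we may thus assume that $\Var(G_a-G_b)>0$ for $a\neq b$. We fix $r$ such that all the $f^a$ and $T^a$ depend only on the coordinates in $[-r,r]$, and we set
\[
\eps_0=\max_{a,b}W(\lambda(T^a),\lambda(T^b))<\eps,\qquad s_0=\min_{a\neq b}\|T^a-T^b\|^2>s.
\]

The convex function $z\mapsto\E\max_a(G_a-z_a)+q^{-1}\sum_az_a$ is invariant under the addition of a constant vector. On $\{\sum z_a=0\}$ it is at least $\max_a(-z_a)$, so it has a minimizer $z$. Ties have probability $0$, hence the function is differentiable, and the vanishing of its gradient means that
\[
\sigma(G):=\operatorname*{argmax}_a\,(G_a-z_a)\quad\text{is uniform on }\{1,\dots,q\}.
\]
For $m>4r$ and $x\in\R^m$, we define
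\[
\psi_m(x)=\max_{a\leq q}\Big\{\sum_{j=r+1}^{m-r}\big(f^a(S^jx)-\E f^a(X)\big)-\sqrt m\,z_a\Big\},
\]
and we call \emph{label} of $x$ the smallest maximizing index $\sigma_m(x)$. The law of $\sigma_m(X_{[1,m]})$ tends to the uniform law as $m\to\infty$. The function $\psi_m$ is convex. Its partial derivatives and the $T^a$ are bounded by a constant $A_0$ independent of $m$, and for almost every $x$,
\begin{equation}\label{eq:label}
\partial_i\psi_m(x)=T_i^{\sigma_m(x)}(x)\qquad\text{for }2r<i\leq m-2r.
\end{equation}

Let $(U^{m,n})_n$ be the sequence in $\Kc$ which Proposition \ref{prop:stat} associates with $\psi_m$. Let $m$ and $m'$ be distinct primes which tend to infinity with $m'/m\to1$. In the two lemmas below we prove that, in this limit,
\begin{align}
\lim_{n\to\infty}\|U^{m,n}-U^{m',n}\|^2&\geq\Big(1-\frac4{\log q}\Big)s_0-o(1),\label{eq:far}\\
\limsup_{n\to\infty}W(\lambda(U^{m,n}),\lambda(U^{m',n}))&\leq\frac{\eps_0}2+o(1),\label{eq:close}\\
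\limsup_{n\to\infty}W(\lambda(U^{m,n}),\lambda(T^1))&\leq\eps_0+o(1).\label{eq:near}
\end{align}
The ratio of two consecutive primes tends to $1$. It is then enough to set $\tilde T^a=U^{m_a,n}$, where $m_1,\dots,m_{q'}$ are large consecutive primes and $n$ is chosen large afterwards.
\end{proof}

Both lemmas use the following observation. If $B$ and $B'$ are chosen independently and uniformly among the intervals of lengths $m$ and $m'$ which contain $0$, then $|B\cap B'|/m$ converges in law to $1-|V-V'|$, with $V,V'$ independent and uniform on $[0,1]$. Thus
\begin{equation}\label{eq:overlap}
\text{the limit law of }|B\cap B'|/m\text{ has density }2t\text{ on }[0,1].
\end{equation}
The first lemma also uses hypercontractivity to show that a Gaussian maximizer is chaotic, an idea for which we refer to Chatterjee \cite{Chatterjee}.

\begin{Lemma}
With the notation of the previous proof, \eqref{eq:far} holds.
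\end{Lemma}
\begin{proof}
Write $J=B\cap B'$. In the sum of Lemma \ref{lem:L2}, the pairs with a given relative position are the $|J|$ translates which bring a site of $J$ to $0$. Hence the left hand side of \eqref{eq:far} is the average over $(B,B')$ of
\[
e(B,B')=\E\Big[\frac1{|J|}\sum_{i\in J}\big|\partial_i\psi_m(X_B)-\partial_i\psi_{m'}(X_{B'})\big|^2\Big].
\]
Consider a sequence of pairs for which $|J|/m\to t\in(0,1)$. For each $a,b$, the average of $|T^a_i-T^b_i|^2$ over $J$ tends to $\|T^a-T^b\|^2$ in $L^1$. There are finitely many labels, so \eqref{eq:label} yields
\[
e(B,B')\geq s_0\,\Pro\big(\sigma_m(X_B)\neq\sigma_{m'}(X_{B'})\big)-o(1).
\]
Split the sums which define the two labels over $J$, $B\setminus J$ and $B'\setminus J$. After removing a bounded number of terms, the three parts are independent. The pair of labels therefore converges in law to $(\sigma(G'),\sigma(G''))$, where
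\[
G'=\sqrt t\,G^0+\sqrt{1-t}\,G^1,\qquad G''=\sqrt t\,G^0+\sqrt{1-t}\,G^2
\]
and $G^0,G^1,G^2$ are independent copies of $G$. Nelson's hypercontractive inequality \cite{Nelson} states that $\E[\phi(G')\phi(G'')]\leq(\E|\phi(G)|^{1+t})^{2/(1+t)}$ for bounded measurable $\phi$. It applies to any centered Gaussian $G$, as $G$ is a linear image of a standard one. With $\phi=\mathbf 1_{\{\sigma=a\}}$, we obtain
\[
\Pro(\sigma(G')=\sigma(G''))\leq q\cdot q^{-2/(1+t)}\leq q^{-(1-t)/2}.
\]
So $\liminf e(B,B')\geq s_0(1-q^{-(1-t)/2})$. We conclude with \eqref{eq:overlap}, Fatou's lemma and the bound $\int_0^12t\,q^{-(1-t)/2}dt\leq4/\log q$.
\end{proof}

To compare the graphs, we are free to use two different copies of $X$. We can then force overlapping blocks to have the same label.

\begin{Lemma}
With the same notation, \eqref{eq:close} and \eqref{eq:near} hold.
\end{Lemma}
\begin{proof}
Let $\omega$ be a deterministic $m$-tiling of $[1,N]$ and let $\mathbf a=(a_B)_{B\in\omega}$ be a family of labels. Let $R_{\omega,\mathbf a}$ be the law of $(X_i,Y_i)_{1\leq i\leq N}$, where $Y_i=T_i^{a_B}(X)$ for $i\in B\in\omega$ and $Y_i=0$ at idle sites. Let $R_\omega$ be the average of $R_{\omega,\mathbf a}$ over independent uniform labels. The law $Q_\omega$ is the one associated with $\psi_m$.

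\emph{Step 1: making the labels independent of $X$.} We claim that
\begin{equation}\label{eq:QR}
\sup_{N,\omega}w_N(Q_\omega,R_\omega)\to0\quad\text{as }m\to\infty.
\end{equation}
Independently on each block $B$, apply \eqref{eq:marton} with $\zeta=\sigma_m(X_B)$. This gives a vector $X'_B$ of law $p^{\otimes m}$, independent of the label, which differs from $X_B$ at no more than $\sqrt{(m\log q)/2}$ sites on average. Using independent randomness, change the label with probability $o(1)$ so as to make it uniform. Outside the blocks, keep $X'_i=X_i$. Then $X'$ and the new labels produce a configuration of law $R_\omega$.

In a block whose label is unchanged, \eqref{eq:label} shows that the two configurations can differ only at the first and last $2r$ sites, and within distance $r$ of a site where $X\neq X'$. The expected fraction of disagreements is $o(1)$, and \eqref{eq:ui} with $A=A_0$ proves \eqref{eq:QR}.

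\emph{Step 2: comparing two labelled tilings.} Let $\omega'$ be an $m'$-tiling of $[1,N]$ with labels $\mathbf a'$, and let $\theta N$ be the number of sites which are idle for $\omega$ or $\omega'$. The other sites are partitioned into at most $N/m+N/m'$ intervals $J=B\cap B'$, with $B\in\omega$ and $B'\in\omega'$. We construct two sequences $X,X'$ of law $\mu$, independently on each $J$ and on the remaining sites. If $a_B\neq a'_{B'}$, we give $(X_J,X'_J)$ the law which it has under an optimal joining of $\lambda(T^{a_B})$ and $\lambda(T^{a'_{B'}})$. Everywhere else we take $X=X'$.

This couples $R_{\omega,\mathbf a}$ with $R_{\omega',\mathbf a'}$. The expected cost at a site $i$ with $[i-r,i+r]\subset J$ is at most $\eps_0^2$, and it is $0$ if the two labels agree. At any site, it is at most $C=4\E X_0^2+4A_0^2$. If $\gamma$ is the fraction of sites which carry two different labels, then
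\begin{equation}\label{eq:RR}
w_N^2(R_{\omega,\mathbf a},R_{\omega',\mathbf a'})\leq\gamma\eps_0^2+C\Big(\theta+\frac{2r}m+\frac{2r}{m'}\Big).
\end{equation}
The same construction, with $J=B$ and a second label always equal to $1$, gives
\begin{equation}\label{eq:R1}
w_N^2(R_{\omega,\mathbf a},\lambda(T^1)_N)\leq\eps_0^2+C\Big(\theta+\frac{2r}m\Big).
\end{equation}

\emph{Step 3: coupling the labels.} Say that $B\in\omega$ and $B'\in\omega'$ are \emph{matched} if $|B\cap B'|>\max(m,m')/2$. A block is matched with at most one other. We can thus couple two families of independent uniform labels so that matched blocks receive the same label.

Cut $[1,N]$ into consecutive intervals of length $mm'$ and a remainder. At most $\theta N$ of these intervals contain an idle site. On each of the others, all the $mm'$ positions of a site in its two blocks occur exactly once. By \eqref{eq:overlap}, the proportion of its sites whose blocks are not matched is $\int_0^{1/2}2t\,dt+o(1)=\frac14+o(1)$. Hence $\gamma\leq\frac14+o(1)+mm'(\theta+N^{-1})$. By \eqref{eq:RR} and convexity,
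\begin{equation}\label{eq:RR2}
w_N^2(R_\omega,R_{\omega'})\leq\frac{\eps_0^2}4+o(1)+C_{m,m'}\Big(\theta+\frac1N\Big),
\end{equation}
where $o(1)$ and $C_{m,m'}$ do not depend on $N,\omega,\omega'$.

Finally, take for $\omega$ and $\omega'$ the random tilings of Lemma \ref{lem:model} for $\psi_m$ and $\psi_{m'}$, and average \eqref{eq:QR}, \eqref{eq:R1} and \eqref{eq:RR2}, using the convexity of $w_N^2$. For fixed $m$ and $m'$, we have $\E\theta\to0$ when $N\to\infty$ and then $n\to\infty$. Lemma \ref{lem:model}, the triangle inequality and \eqref{eq:gns} then give \eqref{eq:close} and \eqref{eq:near}.
\end{proof}

\section{The counterexample}
We can now prove our main result.

\begin{Theorem}\label{thm:main}
Let $p$ be an absolutely continuous probability measure on $\R$ with a finite second moment, and let $\mu=p^{\otimes\Z}$. There is a dense set of laws $\nu$ in $(\Be_1,W)$ with the following properties.
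\begin{enumerate}
\item The processes $\mu$ and $\nu$ are isomorphic.
\item There is a unique optimal joining of $\mu$ and $\nu$, and it is not given by a map from $\mu$ to $\nu$.
\item The infimum in the Monge problem \eqref{eq:monge} is not attained.
\end{enumerate}
\end{Theorem}
\begin{proof}
Choose integers $q_j$ with $\log q_j\geq2^{j+4}$ for $j\geq0$, so that $\prod_j(1-4/\log q_j)\geq\frac12$. The constant functions $T^{0,a}=2a$, $1\leq a\leq q_0$, belong to $\Cc$. They satisfy the assumptions of Proposition \ref{prop:half} with $\eps=2q_0$ and $s=2$. By induction, we obtain families $(T^{j,a})_{a\leq q_j}$ in $\Kc$ such that, for $a\neq b$,
\[
W(\lambda(T^{j+1,1}),\lambda(T^{j,1}))<2^{-j}\eps,\quad W(\lambda(T^{j,a}),\lambda(T^{j,b}))<2^{-j}\eps,\quad\|T^{j,a}-T^{j,b}\|>1.
\]
The sequences $\lambda(T^{j,1})$ and $\lambda(T^{j,2})$ therefore converge to the same law $\pi\in\Ps_2$, whose first marginal is $\mu$. This law is optimal by Lemma \ref{lem:cone} and Bernoulli by Lemma \ref{lem:closed}. For any bounded continuous $F$,
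\[
1\leq\|T^{j,1}-F\|+\|T^{j,2}-F\|\longrightarrow2\Big(\int|y_0-F(x)|^2d\pi\Big)^{1/2}.
\]
Hence $v(\pi)\geq\frac14$.

Let $(X,Y)$ have law $\pi$. For $T\in\Kc$ and $t,t'>0$, let $\nu$ be the law of
\begin{equation}\label{eq:Z}
Z=\hat T(X)+tY+t'X.
\end{equation}
By Lemma \ref{lem:cone}, the law of $(X,Z)$ is the only optimal joining of $\mu$ and $\nu$, and $X$ is a function of $Z$. The law $\nu$ is Bernoulli because it is a factor of $\pi$, and its entropy is infinite because $\mu$ is a factor of $\nu$. This proves (1). We have $\E\Var(Z_0|X)=t^2v(\pi)>0$, which proves (2). By Proposition \ref{prop:gap}, the graph of a minimizer of \eqref{eq:monge} would be an optimal joining, so (3) follows from (2).

As $t,t'\to0$, the law $\nu$ converges to the law of $\hat T(X)$. The density is thus a consequence of the next lemma.
\end{proof}

\begin{Lemma}\label{lem:dense}
The laws of $\hat T(X)$, $T\in\Kc$, are dense in $\Be_1$.
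\end{Lemma}
\begin{proof}
By density in $L^2(\mu)$, it is enough to approximate the law $\nu$ of $\hat F(X)$ when $|F|\leq A$ and $F$ depends only on the coordinates in $[-r,r]$. Brenier's theorem \cite{Brenier} gives a convex $\psi$ on $\R^L$ whose gradient sends $p^{\otimes L}$ to $\nu_L$. Since $\nu_L$ is carried by $[-A,A]^L$, we can take for $\psi$ a supremum of affine functions with slopes in this cube. It is then Lipschitz. Let $U^n$ be given by Proposition \ref{prop:stat}, and let $\nu^n$ be the law of $\hat U^n(X)$.

Under $Q_\omega$, the second component consists of independent blocks of law $\nu_L$. To realize such blocks, apply $\hat F$ on each $B\in\omega$ to the sequence which equals $X$ on $B$ and a fresh independent copy of $X$ outside $B$. The result agrees with $\hat F(X)$, except at the idle sites and at $2r$ sites per block. Lemma \ref{lem:model} and \eqref{eq:gns} give $\limsup_nW^2(\nu^n,\nu)\leq8A^2r/L$, and $L$ is arbitrary.
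\end{proof}

Asking the target to be regular as well does not restore Brenier's theorem.

\begin{Prop}
Let $p$ be the standard Gaussian law and let $\eps>0$. There is a law $\nu$ which satisfies {\rm(1)--(3)} of Theorem \ref{thm:main} and $H(\nu_n|\mu_n)\leq\eps n$ for all $n\geq1$.
\end{Prop}
\begin{proof}
Let $\mathsf h$ denote the differential entropy. Consider first $Z=X+t\hat T(X)$, where $T=Df\in\Cc$ and $f$ is smooth and depends on the coordinates in $[-r,r]$. Let $N=kn+4r$ and $\phi=\sum_{j=r+1}^{N-r}f\circ S^j$. The map $\mathrm{Id}+t\nabla\phi$ is a diffeomorphism of $\R^N$ with Jacobian at least $1$, so the image of $X_{[1,N]}$ has entropy at least $N\mathsf h(p)$. This image agrees with $Z$ on $[2r+1,N-2r]$, and its other $4r$ coordinates have bounded variances. By subadditivity, $N\mathsf h(p)\leq k\,\mathsf h(Z_{[1,n]})+C$ with $C$ independent of $k$. Hence $\mathsf h(Z_{[1,n]})\geq n\mathsf h(p)$, and the law $\nu$ of $Z$ satisfies
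\[
H(\nu_n|\mu_n)\leq\frac n2\big(\E Z_0^2-1\big).
\]
By mollification, the functions $Df$ with $f$ smooth are dense in $\Kc$. By the lower semicontinuity of $H$, the inequality then also holds for $Z=X+tY$, with $(X,Y)$ as in \eqref{eq:Z}. It remains to take $t$ small.
\end{proof}

Kolesnikov and Zaev state their problem for general groups of symmetries. The counterexample passes to many of them.

\begin{Cor}
Let $\Gamma$ be a countable group with identity $e$ and with an element $g$ of infinite order, for instance $\Z^d$. There is a $\Gamma$-invariant law on $\R^\Gamma$, isomorphic to $p^{\otimes\Gamma}$, such that no equivariant map $X\mapsto Z$ from $p^{\otimes\Gamma}$ to this law minimizes $\E|X_e-Z_e|^2$.
\end{Cor}
\begin{proof}
Take $\nu$ from Theorem \ref{thm:main}, and put independent copies of $\nu$ on the left cosets of $\langle g\rangle$. A map which commutes with $S$ can be applied on every coset. This gives the isomorphism and, by Proposition \ref{prop:gap}, shows that the infimum is at most $W^2(\mu,\nu)$. A minimizer would thus induce the optimal joining of $\mu$ and $\nu$ on each coset. Under this joining $X$ is a function of $Z$, so the restrictions of $(X,Z)$ to the cosets would be independent. Then $\E\Var(Z_e|X)>0$, a contradiction.
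\end{proof}

\section{What remains of Brenier's theorem}
\subsection{A criterion}\label{sec:crit}
In this subsection, $\alpha,\beta\in\Ps_1$ are arbitrary. By \eqref{eq:v}, the function $v$ is upper semicontinuous on $\Pi(\alpha,\beta)$, and we can set
\[
\Delta(\alpha,\beta)=\max\{v(\pi):\ \pi\in\Pi(\alpha,\beta)\text{ optimal}\}.
\]
The average of two distinct graphs is not a graph. Hence $\Delta(\alpha,\beta)=0$ if and only if the optimal joining is unique and given by a map. We now express $\Delta$ in terms of the distance alone. For $\delta\in(0,1)$, consider the sup-convolution
\[
\Phi_\delta(\alpha,\beta)=\sup_{\alpha'\in\Ps_1}\Big\{W^2(\alpha',\beta)-\frac1\delta W^2(\alpha',\alpha)\Big\}.
\]
For measures on $\R^d$, this function was studied by Bertucci and Lions \cite{BL}, who lift it to random variables and exchange the supremum and the infimum to bound it by $(1-\delta)^{-1}W_2^2$. We use the same lift. Formula \eqref{eq:phi} is the stationary analogue of the barycentric formulation found by Gallou\"et, Natale and Todeschi \cite{GNT}.

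\begin{Theorem}\label{thm:crit}
For $\alpha,\beta\in\Ps_1$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:phi}
(1-\delta)\Phi_\delta(\alpha,\beta)=\min_{\pi\in\Pi(\alpha,\beta)}\{c(\pi)-\delta v(\pi)\}.
\end{equation}
The quotient $\Delta_\delta=\delta^{-1}(W^2-(1-\delta)\Phi_\delta)$ decreases to $\Delta$ as $\delta\downarrow0$. In particular, $\Delta$ is upper semicontinuous on $\Ps_1\times\Ps_1$, and the optimal joining is unique and given by a map if and only if
\[
\Phi_\delta(\alpha,\beta)=(1+\delta)W^2(\alpha,\beta)+o(\delta).
\]
\end{Theorem}
\begin{proof}
Let $(X,Y)$ have law $\pi\in\Pi(\alpha,\beta)$ and set $b_\pi=X_0-\E[Y_0|X]$, so that $\E b_\pi^2=c(\pi)-v(\pi)$. If $V$ is square integrable and conditionally independent of $Y$ given $X$, then
\begin{equation}\label{eq:lag}
\begin{aligned}
\mathcal L(V,\pi)&:=\E|X_0+V-Y_0|^2-\frac1\delta\E V^2\\
&=c(\pi)+2\E[Vb_\pi]-\frac{1-\delta}\delta\E V^2\leq\frac{c(\pi)-\delta v(\pi)}{1-\delta},
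\end{aligned}
\end{equation}
with equality for $V=\delta b_\pi/(1-\delta)$. Given $\alpha'$, glue to $\pi$ over $X$ an optimal joining $(X,X')$ of $\alpha$ and $\alpha'$, and take $V=X_0'-X_0$. This proves the inequality $\leq$ in \eqref{eq:phi}.

Conversely, let $V\in L^2(\alpha)$ and let $\alpha'$ be the law of $X+\hat V(X)$. Then $W^2(\alpha',\alpha)\leq\E V^2$. By gluing, every joining of $\alpha'$ and $\beta$ comes from some $\pi\in\Pi(\alpha,\beta)$. Hence $\Phi_\delta\geq\sup_V\min_\pi\mathcal L(V,\pi)$. The function $\mathcal L$ is continuous and concave in $V$, and it is continuous and affine in $\pi$ on a compact convex set. Sion's minimax theorem \cite{Sion} and the equality case of \eqref{eq:lag} give \eqref{eq:phi}.

It follows that
\[
\Delta_\delta(\alpha,\beta)=\max_{\pi\in\Pi(\alpha,\beta)}\Big\{v(\pi)-\frac{c(\pi)-W^2(\alpha,\beta)}\delta\Big\},
\]
which is nondecreasing in $\delta$ and at least $\Delta$. A maximizer $\pi_\delta$ satisfies $c(\pi_\delta)-W^2\leq\delta\,\E Y_0^2$, so its limit points as $\delta\to0$ are optimal. Since $\Delta_\delta\leq v(\pi_\delta)$ and $v$ is upper semicontinuous, $\Delta_\delta\to\Delta$.

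Finally, by the triangle inequality, the supremum which defines $\Phi_\delta$ can be restricted to $W(\alpha',\alpha)\leq C_\delta W(\alpha,\beta)$. So $\Phi_\delta$ is locally Lipschitz, and $\Delta$ is an infimum of continuous functions.
\end{proof}

\subsection{Generic targets}
We return to the source $\mu=p^{\otimes\Z}$. The space $(\Be_1,W)$ is complete by Lemma \ref{lem:closed}, and the targets of Theorem \ref{thm:main} turn out to be exceptional in the sense of Baire.

\begin{Theorem}\label{thm:generic}
The laws $\nu$ for which the optimal joining of $\mu$ and $\nu$ is unique and is the graph of an isomorphism form a dense $G_\delta$ subset of $\Be_1$.
\end{Theorem}
\begin{proof}
This set is $\{\nu\in\Be_1:\Delta(\mu,\nu)=\Delta(\nu,\mu)=0\}$, which is a $G_\delta$ by Theorem \ref{thm:crit}. By Lemma \ref{lem:cone}, it contains the law of $\hat T(X)+tX$ for all $T\in\Kc$ and $t>0$. It is therefore dense by Lemma \ref{lem:dense}.
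\end{proof}

\begin{Rem}
The targets of Theorems \ref{thm:main} and \ref{thm:generic} are all isomorphic to $\mu$, and both families are dense. So the existence of an optimal map is not determined by the isomorphism class of the target, and neither its existence nor its absence is stable for $W$. Our construction gives no rate of mixing for the exceptional targets. It does not address the effect of quantitative mixing assumptions.
\end{Rem}

\subsection{Arbitrary targets}
Our last result locates the obstruction. For any target, the only information about $Y$ which $X$ can miss lies in the remote past of $Y$.

\begin{Prop}
Let $(X,Y)$ be optimal, with $X$ of law $\mu$. For every $k\in\Z$, the process $Y$ is a function of $X$ and $(Y_j)_{j<k}$.
\end{Prop}
\begin{proof}
By stationarity and induction, it is enough to prove that $Y_0$ is a function of $X$ and $(Y_j)_{j<0}$. Let $F_i$ be the conditional distribution function of $Y_i$ given $X$ and $(Y_j)_{j<i}$. Let $(V_i)$ be i.i.d.\ uniform variables independent of $(X,Y)$, and set
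\[
U_i=(1-V_i)F_i(Y_i-)+V_iF_i(Y_i).
\]
Each $U_i$ is uniform and independent of $X$ and $(Y_j,V_j)_{j<i}$. Hence $U$ is i.i.d.\ and independent of $X$. Given $X$ and $(Y_j)_{j<0}$, the variable $Y_0$ is a nondecreasing function of $U_0$. Therefore $\kappa:=\E[(U_0-\frac12)Y_0]$ is nonnegative, and it vanishes only if this function is almost surely constant.

For $h>0$, write again $[x]=h\lfloor x/h\rfloor$. Let $X'_i$ be the quantile of order $U_i$ of $p$ conditioned on $\{x:[x]=[X_i]\}$. Then $(X,Y,X')$ is stationary and $X'$ has law $\mu$. As $h\to0$, the Lebesgue differentiation theorem shows that $(X_0'-[X_0])/h\in[0,1]$ converges almost surely to $U_0$. The periodic function $(x-[x])/h$ converges to $\frac12$ weakly-$*$ in $L^\infty(\R)$ and $p$ has a density, so $\E[(X_0-[X_0])Y_0]/h\to\frac12\E Y_0$. Thus $\E[(X'_0-X_0)Y_0]/h\to\kappa$, and \eqref{eq:opt} forces $\kappa=0$.
\end{proof}

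\begin{thebibliography}{99}
\bibitem{BL} C. Bertucci and P.-L. Lions, \emph{An approximation of the squared Wasserstein distance and an application to Hamilton-Jacobi equations}, arXiv:2409.11793, 2024.
\bibitem{Brenier} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{BR} R. Burton and A. Rothstein, \emph{Isomorphism theorems in ergodic theory}, technical report, Oregon State University, 1977.
\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.
\bibitem{Diananda} P. H. Diananda, \emph{The central limit theorem for $m$-dependent variables}, Proc. Cambridge Philos. Soc. 51 (1955), 92--95.
\bibitem{EHJM} M. Erbar, M. Huesmann, J. Jalowy and B. M\"uller, \emph{Optimal transport of stationary point processes: metric structure, gradient flow and convexity of the specific entropy}, arXiv:2304.11145, 2023.
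\bibitem{GNT} T. O. Gallou\"et, A. Natale and G. Todeschi, \emph{Metric extrapolation in the Wasserstein space}, arXiv:2407.10516, 2024.
\bibitem{GNS} R. M. Gray, D. L. Neuhoff and P. C. Shields, \emph{A generalization of Ornstein's $\bar d$ distance with applications to information theory}, Ann. Probab. 3 (1975), 315--328.
\bibitem{HL} R. Herry and T. Lebl\'e, \emph{Gradient flow of the infinite-volume free energy for lattice systems of continuous spins}, arXiv:2502.06500, 2025.
\bibitem{KZ} A. V. Kolesnikov and D. A. Zaev, \emph{Optimal transportation of processes with infinite Kantorovich distance: independence and symmetry}, Kyoto J. Math. 57 (2017), 293--324.
\bibitem{Marton} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. 24 (1996), 857--866.
\bibitem{Nelson} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.
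\bibitem{O1} D. S. Ornstein, \emph{Two Bernoulli shifts with infinite entropy are isomorphic}, Adv. Math. 5 (1970), 339--348.
\bibitem{O2} D. S. Ornstein, \emph{Factors of Bernoulli shifts are Bernoulli shifts}, Adv. Math. 5 (1970), 349--364.
\bibitem{O3} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.
\bibitem{RS} L. R\"uschendorf and T. Sei, \emph{On optimal stationary couplings between stationary processes}, Electron. J. Probab. 17 (2012), no. 17, 1--20.
\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.
\end{thebibliography}

\end{document}
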